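\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\title[Smooth Models]{Smooth Models:\\
Every Surface in Positive Characteristic\\
Is Universally Homeomorphic to a Surface of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

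\begin{abstract}
We prove that every smooth projective surface over a perfect field of characteristic $p>0$ admits purely inseparable morphisms of degree $p^2$ onto smooth surfaces with ample canonical divisor and arbitrarily large $K^2$. Each of them is the second step in the power tower of one rational function.

For the projective plane, the function is an explicit trinomial over $\mathbb{F}_p$. So Lazarsfeld's theorem on smooth images of projective space fails in every positive characteristic, already in dimension two.

Our surfaces violate Kodaira vanishing and the Bogomolov--Miyaoka--Yau inequality, and they carry vector fields. Thus all these phenomena occur in the universal homeomorphism class of every smooth projective surface.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Topology cannot detect a purely inseparable morphism. Such a morphism is a homeomorphism, it remains one after any base change, and it identifies the \'etale sites. However, it changes the canonical divisor. Grabowski's theory of power towers computes this change \cite[Theorem 7.1]{Gra25}, and uses it to restrict the Iitaka dimension of purely inseparable images of $\Proj^n$ \cite[Theorem 7.7]{Gra25}. Those images only have to be normal. Then it is easy to make the canonical divisor positive: the covers $z^p=f(x,y)$ do it, at the price of many singular points. This paper asks what happens when the target has to be \textbf{smooth}.

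Over $\mathbb{C}$, smoothness is very restrictive. Lazarsfeld proved that a smooth variety of positive dimension onto which $\Proj^n$ maps is isomorphic to $\Proj^n$ \cite{Laz84}. The same holds in characteristic $p$ for separable morphisms \cite[Section V.3]{Kol96}. Yau proved that a complex surface homeomorphic to $\Proj^2$ is isomorphic to $\Proj^2$ \cite{Yau77}. And for any complex surface, the oriented topology determines $K^2$. We show that no such rigidity holds for purely inseparable morphisms, for any surface and any prime.

\begin{defin}[Smooth Model]
Let $X$ be a smooth projective variety over a perfect field $k$ of characteristic $p>0$. A \emph{\textbf{smooth model}} of $X$ is a smooth projective variety $Y/k$ together with a finite purely inseparable morphism $\rho:X\to Y$.
\end{defin}

Such a $\rho$ factors a power of the Frobenius morphism. So $Y$ is also a purely inseparable cover of a Frobenius twist of $X$, and the two varieties have the same perfection.

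\begin{defin}[Power Tower of a Function]\label{tower}
Let $K$ be the function field of $X$, and let $h\in K\setminus K^p$. We write $Y_n(h)$ for the normal variety with the topological space of $X$ and the structure sheaf $\cO_X\cap K^{p^n}(h)$. The sequence
\[
X\to Y_1(h)\to Y_2(h)\to\ldots
\]
is the power tower of $h:X\dashrightarrow\Proj^1$ in the sense of \cite{Gra25}.
\end{defin}

Here is our main result.

\begin{thm}[Smooth Models of General Type]\label{main}
Let $X$ be a smooth, projective, geometrically connected surface over a perfect field $k$ of characteristic $p>0$. There is an ample divisor $H$ on $X$ with the following property. For every integer $m\gg0$, there is a function $h\in K\setminus K^p$ such that $Y=Y_2(h)$ is smooth, and the degree $p^2$ morphism $\rho:X\to Y$ satisfies
\[
\rho^*K_Y\sim p\Big(p(p^2-1)m\,H-(p^2-p-1)K_X\Big).
\]
In particular, $X$ has smooth models with ample canonical divisor and arbitrarily large $K_Y^2$.
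\end{thm}

The theorem applies to rational, ruled, K3, Enriques and abelian surfaces alike, and the ground field may be finite. The models also have the standard pathologies of positive characteristic.

\begin{thm}[Pathologies Occur in Every Homeomorphism Class]\label{pathologies}
Let $k$ be algebraically closed. For $m\gg0$, the surfaces $Y$ that we construct in Theorem \ref{main} have the following properties.
\begin{enumerate}
\item There is an ample divisor $A$ on $Y$ with $H^1(Y,\cO_Y(-A))\ne0$.
\item The dimension of $H^0(Y,T_Y)$ tends to infinity with $m$.
\item We have $K_Y^2>3c_2(Y)$. The surface $Y$ lifts neither to characteristic zero nor to $W_2(k)$.
\end{enumerate}
\end{thm}

\subsection{A Brief Literature Overview}

The closest earlier work that we know is the following.

\begin{enumerate}
\item Quotients by one vector field were studied by Rudakov and Shafarevich \cite{RS76} and by Ekedahl \cite{Eke87}. The plane has no smooth model of degree $p$. This goes back to Bloch; see Ganong and Russell \cite{GR82}. Andreatta and Goren \cite{AG26} classified the regular foliations on abelian surfaces. None of their quotients is of general type.
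\item Some special surfaces were known to have interesting smooth models. The surfaces of Raynaud \cite{Ray78} and Russell \cite{Rus84} are models of ruled surfaces over curves of genus at least $2$. Szpiro \cite{Szp81} pulled back a Kodaira fibration by Frobenius to get fixed $c_2$ and unbounded $K^2$. Annala, Satriano and Sundbo \cite{ASS26} used smooth homeomorphic surfaces with different Hodge numbers to study the Grothendieck ring of varieties.
\item In characteristic $2$, odd-dimensional quadrics are smooth models of projective spaces, see \cite{Eke87}. Also in characteristic $2$, Ekedahl \cite{Eke88} found surfaces of general type with $\chi(\cO)=1$ and $H^1(-K)\neq0$ that are inseparably double covered by singular K3 or rational surfaces. The case $p=2$, $j=0$ of Theorem \ref{plane} below is a surface of this kind, and we claim no novelty for it.
\item The quotient of a singular variety by a vector field without zeros can be smooth. This mechanism is present in \cite{Eke88}. Waldron and Witaszek \cite{WW26} used it to construct an irregular Fano fourfold in characteristic $2$. Step 4 in the proof of Theorem \ref{smoothing} is the same local argument as theirs.
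\end{enumerate}

Our contribution is to produce the required vector field on a cover of \emph{every} surface, for \emph{every} prime. We know of no earlier example in odd characteristic, in any dimension $n$, of a smooth finite image of $\Proj^n$ other than $\Proj^n$.

\subsection{The Basic Example}

For the plane, everything is explicit.

\begin{thm}[Smooth Models of the Plane]\label{plane}
Let $p$ be a prime and let $j\ge0$. Put $d=pj+3$ and $e=(p+1)j+3$. On $\Proj^2_{\mathbb{F}_p}$, with affine coordinates $x,y$, consider
\[
h=y+x^{pd-1}+x^py^{p^2e}.
\]
Then $Y=Y_2(h)$ is a smooth surface with ample canonical divisor, and
\[
K_Y^2=\big((p^2-1)d-3p\big)^2,\qquad c_2(Y)=3.
\]
It is geometrically simply connected, and it has Picard number one and the Betti numbers of $\Proj^2$.
\end{thm}

For example, take $j=0$. The normalization of the projective plane in the field extension
\[
t^{p^2}=y+x^{3p-1}+x^py^{3p^2}
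\]
is a smooth surface of general type with $K^2=9(p^2-p-1)^2$, and $\Proj^2$ maps onto it.

\subsection{Why Is the Second Step Smooth?}

We take $h=f-g^p$. Up to a Frobenius twist, $Y_1(h)$ is the cyclic cover $Z=\{z^p=f\}$ inside the total space $T$ of a line bundle. It is singular above the critical points of $f$.

The Hamiltonian vector field of $f$ vanishes at exactly these points. The function $g$ tells us how to lift it to $T$. If the $2$-form $df\wedge dg$, suitably twisted, is nonzero at the critical points, then the lift has no zeros on $Z$, and the quotient of $Z$ is smooth. This quotient is a Frobenius twist of $Y_2(h)$.

So we need a $2$-form $df\wedge dg$ whose zeros avoid the critical points of $f$. A general pair $(f,g)$ does not have this property. We start with any pair of functions and apply two shears that preserve the $2$-form. The first shear makes the zeros and poles of the form invariant under a foliation, so that they can be absorbed into the line bundle. The second one moves the critical points off a prescribed ample curve.

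\subsubsection*{Conventions}
\begin{itemize}
\item The field $k$ is perfect of characteristic $p>0$. The surface $X/k$ is smooth, projective and geometrically connected, and $K$ is its function field. So $[K:K^p]=p^2$.
\item For a divisor $A$, we regard $H^0(X,A)$ as a subspace of $K$. If $\ell$ is a local equation of $A$ at $P$, then $a\in H^0(X,A)$ \emph{vanishes at $P$} if $\ell a$ does. The same applies to twisted differential forms.
\item If $f\in H^0(X,pL)$, then $df$ is a section of $\Omega^1_X(pL)$, because $\ell^p\,df=d(\ell^pf)$.
\end{itemize}

\subsubsection*{Structure of the paper}
Section 2 recalls two standard facts and proves a lemma on valuations. Section 3 gives a criterion for $Y_2(h)$ to be smooth. Section 4 shows that the criterion can be met on every surface, and so proves Theorem \ref{main}. Section 5 proves Theorems \ref{plane} and \ref{pathologies}, and ends with what remains open.

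\section{Preliminaries}

This section collects the tools used later.

\subsection{Models and Quotients}

The morphism $X\to Y_n(h)$ has degree $p^{2n}/p^n=p^n$. Its formation commutes with the base change to $\overline{k}$, because a normal variety over a perfect field is geometrically normal.

\begin{lemma}[What a Model Preserves]\label{preserved}
Let $\rho:X\to Y$ be a smooth model. Then $X_{\overline{k}}$ and $Y_{\overline{k}}$ have the same \'etale fundamental group, Betti numbers, Picard number and $c_2$. If $k$ is finite, then $X$ and $Y$ have the same zeta function. A divisor $A$ on $Y$ is ample if and only if $\rho^*A$ is ample.
\end{lemma}

\begin{proof}
A universal homeomorphism induces an equivalence of \'etale sites \cite[Expos\'e VIII, Th\'eor\`eme 1.1]{SGA4}, and a bijection on points with values in a perfect field. The number $c_2$ is the $\ell$-adic Euler characteristic. Since $\rho$ factors a power of Frobenius, $\rho^*$ becomes an isomorphism on Picard groups after inverting $p$. The last claim holds for any finite surjective morphism of projective varieties.
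\end{proof}

\begin{thm}[Quotient by a Regular Foliation, {\cite{RS76}, \cite{Eke87}}]\label{quotient}
Let $T$ be a smooth variety over an algebraically closed field of characteristic $p$. Let $\cH$ be a line subbundle of its tangent bundle that is closed under $p$-th powers. Then the functions killed by $\cH$ form the structure sheaf of a smooth variety $S=T/\cH$. The morphism $q:T\to S$ is a finite flat universal homeomorphism of degree $p$, and
\[
q^*K_S\sim K_T-(p-1)c_1(\cH).
\]
\end{thm}

\subsection{Tool: Shear Lemma}

The next lemma makes any finite set of curves invariant under the foliation defined by $dy$, without changing $dx\wedge dy$. It is in the spirit of Kedlaya's method of moving ramification to infinity \cite{Ked05}.

\begin{lemma}[Shear Lemma]\label{shear}
Let $x,y\in K$ satisfy $dx\wedge dy\neq0$. Let $C_1,\ldots,C_r$ be distinct prime divisors on $X$. Then there are $y'\in K$ and $v\in K^p(y')$ such that
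\[
dx\wedge dy'=dx\wedge dy\qquad\text{and}\qquad \ord_{C_i}(v)=1\ \text{ for all } i.
\]
\end{lemma}

\begin{proof}
Put $E=K^p(x)$ and $\nu_i=\ord_{C_i}$. We have $[K:E]=p$ and $y\notin E$. The valuations $\nu_i$ are nontrivial and pairwise inequivalent on $K^p$. So weak approximation holds for them on every field between $K^p$ and $K$.

First, for each $i$ we find $\alpha_i\in E$ such that $\nu_i(y-\alpha_i)$ is prime to $p$. The group $\nu_i(E^*)$ is $\mathbb{Z}$ or $p\mathbb{Z}$.
\begin{itemize}
\item If it is $\mathbb{Z}$, take $\alpha_i$ whose valuation is prime to $p$ and smaller than $\nu_i(y)$.
\item If it is $p\mathbb{Z}$, let $t$ be a uniformizer for $\nu_i$. Then $1,t,\ldots,t^{p-1}$ is a basis of $K$ over $E$. Write $y=\sum e_nt^n$, and take $\alpha_i=e_0$. The element $y-e_0$ is nonzero. Its nonzero terms $e_nt^n$ have valuations that are nonzero and pairwise distinct modulo $p$. So $\nu_i(y-e_0)$ is prime to $p$.
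\end{itemize}
By weak approximation, there is $\alpha\in E$ with $\nu_i(\alpha-\alpha_i)>\nu_i(y-\alpha_i)$ for all $i$. Put $y'=y-\alpha$. Then every $\nu_i(y')$ is prime to $p$. Also $dx\wedge d\alpha=0$, so $dx\wedge dy'=dx\wedge dy$.

Now each $\nu_i$ takes the value $1$ on $K^p(y')$. Weak approximation in this field gives $v$.
\end{proof}

\section{Smoothing a Cyclic Cover}

We isolate three conditions on a pair of functions, and we prove that they produce a smooth model.

\subsection{Admissible Triples}

\begin{defin}[Admissible Triple]\label{admissible}
Let $f,g\in K$ satisfy $df\wedge dg\ne0$, and let $L$ be a divisor on $X$. The triple $(f,g,L)$ is \emph{\textbf{admissible}} if the following conditions hold.
\begin{itemize}
\item[(A1)] The divisor $\dv(f)+pL$ is effective. It contains every prime divisor whose coefficient in $L$ is not divisible by $p$.
\item[(A2)] The zero set $\Sigma$ of $df\in H^0(X,\Omega^1_X(pL))$ is finite.
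\item[(A3)] The divisor $D=\dv(df\wedge dg)+(p+1)L$ is effective and disjoint from $\Sigma$.
\end{itemize}
\end{defin}

\subsection{The Smoothing Theorem}

\begin{thm}[Smoothing Theorem]\label{smoothing}
Let $(f,g,L)$ be admissible, and put $h=f-g^p$. Then $Y=Y_2(h)$ is smooth, and $\rho:X\to Y$ satisfies
\[
\rho^*K_Y\sim p\big(pK_X+(p^2-1)L\big),\qquad K_Y^2=\big(pK_X+(p^2-1)L\big)^2.
\]
\end{thm}

\begin{proof}
We have $dh=df\neq0$, so $h\notin K^p$. The hypotheses pass to $\overline{k}$, and the conclusions can be checked there. So we assume that $k$ is algebraically closed. The proof has \textbf{five steps}, and it builds the following diagram.
\begin{center}
\begin{tikzcd}
X & Z\ar[l,"\pi"']\ar[r,hook]\ar[d,"q"'] & T^\circ\ar[d,"q"]\ar[r,hook] & T\\
 & Y'\ar[r,hook] & S &
\end{tikzcd}
\end{center}

\textbf{Step 1: The cyclic cover.}
Let $\pi:T\to X$ be the total space of $\cO_X(L)$. We write its function field as $K(z)$, in such a way that $w=\ell z$ is a fibre coordinate wherever $\ell$ is a local equation of $L$. We have $K_T\sim\pi^*(K_X-L)$.

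By (A1), the function $F=\ell^pf$ is regular. The local equations
\[
w^p-F=\ell^p(z^p-f)
\]
define a divisor $Z\subset T$ with $Z\sim p\,\pi^*L$. The morphism $\pi:Z\to X$ is a finite flat homeomorphism of degree $p$. Since $f\notin K^p$, the surface $Z$ is integral, with function field $K(f^{1/p})$. It is smooth outside the finite set $\pi^{-1}(\Sigma)$. Being a hypersurface, it is normal.

\textbf{Step 2: A regular vector field on $T$.}
The elements $f,g,z$ form a $p$-basis of $K(z)$. Let $\partial$ be the derivation of $K(z)$ given by
\[
\partial f=0,\qquad \partial g=1,\qquad \partial z=1.
\]
The derivation $\partial^p$ kills $f$, $g$ and $z$, so $\partial^p=0$.

Work on an open subset of $X$ on which $L$ has an equation $\ell$ and $\omega_X$ has a generator $\omega$. Put
\[
\lambda=\frac{dF\wedge dg}{\omega},\qquad \phi=\ell\lambda,\qquad \delta=\lambda\partial .
\]
Then $\phi$ is a local equation of $D$, so it is regular by (A3). For $a\in K$, we have
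\begin{equation}\label{delta}
\delta(a)=\xi(a):=\frac{dF\wedge da}{\omega},\qquad\qquad \delta(w)=\frac{\xi(\ell)}{\ell}\,w+\phi .
\end{equation}
The vector field $\xi$ on $X$ is regular, and its zero set is $\Sigma$.

We claim that $\xi(\ell)/\ell$ is regular at every point $P$. Write $\ell=u\prod t_i^{n_i}$, where $u$ is a unit and the $t_i$ are pairwise non-associate primes of $\cO_{X,P}$. Then
\begin{equation}\label{logder}
\frac{\xi(\ell)}{\ell}=\frac{\xi(u)}{u}+\sum_{p\nmid n_i}n_i\frac{\xi(t_i)}{t_i}.
\end{equation}
If $p\nmid n_i$, then $F=t_iF_i$ with $F_i$ regular, by (A1). Hence $\xi(t_i)/t_i=(dF_i\wedge dt_i)/\omega$ is regular. This proves the claim. So $\delta$ is a regular vector field on $T$ above our open subset.

Replacing $\ell$ by $u_1\ell$ and $\omega$ by $u_2\omega$, for units $u_1,u_2$, multiplies $\delta$ by $u_1^p/u_2$. So the local fields $\delta$ span an invertible subsheaf $\cH$ of the tangent sheaf of $T$, and
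\[
c_1(\cH)\sim-\pi^*(K_X+pL).
\]

\textbf{Step 3: The vector field has no zeros on $Z$.}
Let $Q\in Z$ be a closed point, and put $P=\pi(Q)$. If $P\notin\Sigma$, then $\xi$ is nonzero at $P$, so $\delta$ is nonzero at $Q$.

Let $P\in\Sigma$. If the sum in \eqref{logder} is nonempty, then $F(P)=0$, so $w(Q)=0$. If it is empty, then $\xi(\ell)/\ell=\xi(u)/u$ vanishes at $P$. In both cases, \eqref{delta} and (A3) give
\[
\delta(w)(Q)=\phi(P)\ne0.
\]

So $\cH$ is a subbundle on an open subset $T^\circ\supset Z$. It is closed under $p$-th powers, because it is saturated and generically spanned by $\partial$, and $\partial^p=0$. Let $q:T^\circ\to S$ be the quotient from Theorem \ref{quotient}.

\textbf{Step 4: The quotient of $Z$ is smooth.}
The functions $w^p-F$ are killed by $\partial$. So they are functions on $S$. They define a divisor $Y'\subset S$ with $q^{-1}(Y')=Z$. In particular, $q:Z\to Y'$ is a finite flat homeomorphism of degree $p$.

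Let $Q$ and $P$ be as in Step 3, and let $\m_S$ be the maximal ideal of $\cO_{S,q(Q)}$. As $S$ is smooth, it suffices to prove that $w^p-F\notin\m_S^2$. If $P\notin\Sigma$, then $w^p-F$ does not even lie in $\m_{T,Q}^2$.

Let $P\in\Sigma$, and put $w_0=w(Q)$. Restriction to the fibre of $T$ over $P$ is a local homomorphism
\[
r:\cO_{T,Q}\to k[w]_{(w-w_0)}.
\]
Since $\xi$ vanishes at $P$, the field $\delta$ is tangent to this fibre. By Step 3, it restricts to a nonzero multiple of $d/dw$. Therefore $r$ maps $\cO_{S,q(Q)}$ into $k(w^p)$. It follows that
\[
r(\m_S)\subset(w-w_0)^p\qquad\text{and}\qquad r(\m_S^2)\subset(w-w_0)^{2p}.
\]
But $r(w^p-F)=(w-w_0)^p$. So $w^p-F\notin\m_S^2$, and $Y'$ is smooth.

\textbf{Step 5: Comparison with $Y$, and the canonical divisor.}
The field $k(Y')$ contains $K^p$. It also contains the restriction of $z-g$, because $\partial(z-g)=0$. On $Z$, we have $(z-g)^p=h$. Now
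\[
[k(Z):K^p]=p^3,\qquad [k(Z):k(Y')]=p,\qquad [K^p(h^{1/p}):K^p]=p^2.
\]
Hence $k(Y')=K^p(h^{1/p})$. We have $\cO_X^p\subset\cO_{Y'}\subset\cO_Z\subset\cO_X^{1/p}$, and $Y'$ is normal. So
\[
\cO_{Y'}=\cO_X^{1/p}\cap K^p(h^{1/p}).
\]
Raising to the $p$-th power identifies this sheaf with $\cO_X\cap K^{p^2}(h)=\cO_Y$. Thus $Y$ is a Frobenius twist of $Y'$, and it is smooth.

By adjunction and Theorem \ref{quotient}, on $Z$ we have
\begin{align*}
q^*K_{Y'}&\sim\big(K_T-(p-1)c_1(\cH)+Z\big)|_Z\\
&\sim\pi^*\big(K_X-L+(p-1)(K_X+pL)+pL\big)=\pi^*\big(pK_X+(p^2-1)L\big).
\end{align*}
Let $\iota:X\to Z$ be the morphism of schemes given by $\cO_Z\to\cO_X$, $a\mapsto a^p$. Then $\pi\circ\iota$ is the absolute Frobenius morphism. Under the identification of the schemes $Y'$ and $Y$, we have $q\circ\iota=\rho$. Pulling back by $\iota$ gives the formula for $\rho^*K_Y$. The formula for $K_Y^2$ follows, because $\rho$ has degree $p^2$.
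\end{proof}

\begin{remark}
The foliation $\mathcal{F}_1$ spanned by $\xi$ has $c_1(\mathcal{F}_1)=-K_X-pL$. So our formula reads $\rho^*K_Y-K_X\sim(p^2-1)(-c_1(\mathcal{F}_1))$. This is the formula of \cite[Theorem 7.1]{Gra25} with no correction term. If $\Sigma\neq\emptyset$, then the tower $X\to Y_1(h)\to Y_2(h)$ is not regular in the sense of that paper: its ends are smooth, but its middle is singular.
\end{remark}

\section{Admissible Triples Exist}

We construct admissible triples on an arbitrary surface. No Bertini theorem is used, so the construction works over finite fields too.

\begin{thm}[Existence of Admissible Triples]\label{existence}
There are an ample divisor $H$ and a canonical divisor $K_X$ on $X$ with the following property. For every $m\gg0$, there is an admissible triple $(f,g,L)$ with $L=pmH-K_X$, such that all coefficients of $D$ are divisible by $p$.
\end{thm}

\begin{proof}
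The proof has \textbf{four steps}. Only the last two depend on $m$.

\textbf{Step 1: The first shear.}
Choose $x,y\in K$ with $dx\wedge dy\ne0$, and put $K_X=\dv(dx\wedge dy)$. Choose an effective ample divisor $H$ whose support $\Gamma$ contains the support of $K_X$ and the poles of $x$ and $y$. We give $\Gamma$ the reduced structure. On $U=X\setminus\Gamma$, the functions $x,y$ are regular and $dx\wedge dy$ has no zeros. So $dx$ has no zeros on $U$.

Apply Lemma \ref{shear} to the components of $\Gamma$. We get $y'\in K$ and $v\in K^p(y')$. Let $B$ be the polar divisor of $v$. It has no common component with $\Gamma$, and
\[
v\in H^0(X,pB-\Gamma).
\]
We regard $dv$ as a section of $\Omega^1_X(pB)$. It has only finitely many zeros on $\Gamma$, because $v$ is a uniformizer along every component of $\Gamma$.

Since $v\in K^p(y')\setminus K^p$, the form $dv$ is a nonzero multiple of $dy'$. Hence
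\[
dv\wedge dy'=0\qquad\text{and}\qquad dx\wedge dv\neq0.
\]
Let $\Delta\subset X$ be the closure of the zero set of $dx\wedge dv\in H^0(U,\omega_X(pB))$. It is a curve, or it is empty.

\textbf{Step 2: An ample curve $\Theta$.}
Let $\Pi$ be a finite set of closed points that contains the zeros of $dv$ on $\Gamma$ and meets every component of $\Gamma\cup\Delta$. We replace $H$ by a large multiple, which does not change $\Gamma$. By Serre vanishing, there are then sections
\[
s_0\in H^0(X,H-K_X),\qquad s_1\in H^0(X,H)
\]
that vanish at no point of $\Pi$. Let $\Theta_0$ and $\Theta_1$ be their divisors of zeros, and let $\Theta$ be the support of $\Theta_0+\Theta_1$. Then:
\begin{itemize}
\item $\Theta$ meets every curve on $X$, because $\Theta_1$ is ample;
\item the set $\Theta\cap(\Gamma\cup\Delta)$ is finite;
\item $dv$ has no zeros on $\Theta\cap\Gamma$.
\end{itemize}

\textbf{Step 3: The second shear.}
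Put $L=pmH-K_X$. This divisor is supported on $\Gamma$. For $m\gg0$, we have
\[
x\in H^0(X,pL-2\Gamma).
\]
Also, for $m\gg0$, Serre vanishing gives a section $b\in H^0(X,L-B)$ that is nonzero at every point of $\Theta\cap\Gamma$ and zero at every point of $\Theta\cap\Delta\cap U$. We define
\[
f=x+b^pv.
\]
Then $f\in H^0(X,pL-\Gamma)$. So (A1) holds.

We claim that the section $df=dx+b^p\,dv$ of $\Omega^1_X(pL)$ is nonzero at every closed point $P\in\Theta$. There are three cases.
\begin{itemize}
\item Let $P\in\Gamma$. As a section of $\cO_X(pL)$, the function $x$ vanishes doubly along $\Gamma$. So $dx$ vanishes at $P$. Both $b$ and $dv$ are nonzero at $P$. Hence $df(P)\ne0$.
\item Let $P\in U\cap\Delta$. Then $b$ vanishes at $P$, so $df(P)=dx(P)\neq0$.
\item Let $P\in U\setminus\Delta$. Then $df\wedge dv=dx\wedge dv$ is nonzero at $P$, so $df(P)\neq0$.
\end{itemize}
Thus the zero set $\Sigma$ of $df$ is disjoint from $\Theta$. So it contains no curve, and (A2) holds.

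\textbf{Step 4: The function $g$.}
Put $N=(p+1)m-1$, and define
\[
s=s_0s_1^{N},\qquad g=s^py'.
\]
Then $s$ is a section of $\cO_X((p+1)mH-K_X)=\cO_X(L+mH)$, with divisor of zeros $\Theta_0+N\Theta_1$. Since $dv\wedge dy'=0$, we have
\[
df\wedge dg=s^p\,df\wedge dy'=s^p\,dx\wedge dy'=s^p\,dx\wedge dy\ne0.
\]
Using $K_X+L=pmH$, we get
\[
D=p\dv(s)+K_X+(p+1)L=p\big(\dv(s)+L+mH\big)=p(\Theta_0+N\Theta_1).
\]
This divisor is effective and divisible by $p$. Its support is $\Theta$, which is disjoint from $\Sigma$. So (A3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{smoothing} to the triples of Theorem \ref{existence}. We have
\[
pK_X+(p^2-1)L=p(p^2-1)m\,H-(p^2-p-1)K_X.
\]
For $m\gg0$, this divisor is ample, so $K_Y$ is ample by Lemma \ref{preserved}. Its self-intersection is $K_Y^2$, and it tends to infinity with $m$.
\end{proof}

\section{Applications}

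We treat the plane, then the pathologies, and then the geography of surfaces.

\subsection{Smooth Not-L\"uroth Theorems}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $x=x_1/x_0$ and $y=x_2/x_0$, and let $H_i$ be the line $x_i=0$. Note that $(p+1)d=pe+3$. We put
\[
f=y+x^{pd-1},\qquad g=-x\,y^{pe},\qquad L=dH_0.
\]
Then $h=f-g^p$. We check that this triple is admissible.

As a section of $\cO(pL)$, the function $f$ is the form
\[
\Phi=x_0^{pd-1}x_2+x_0x_1^{pd-1}.
\]
It is divisible by $x_0$, so (A1) holds.

The degree of $\Phi$ is divisible by $p$, so $\Sigma$ is the common zero set of its partial derivatives. These are
\[
x_1^{pd-1}-x_0^{pd-2}x_2,\qquad -x_0x_1^{pd-2},\qquad x_0^{pd-1}.
\]
Since $pd>2$, we get $\Sigma=\{(0:0:1)\}$. So (A2) holds.

Finally, $df\wedge dg=y^{pe}\,dx\wedge dy$ has the divisor $peH_2-(pe+3)H_0$. Hence $D=peH_2$, which misses $\Sigma$. So (A3) holds.

By Theorem \ref{smoothing}, the surface $Y$ is smooth. The degree of $pK_{\Proj^2}+(p^2-1)L$ is
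\[
(p^2-1)d-3p=p(p^2-1)j+3(p^2-p-1)>0.
\]
The remaining claims follow from Theorem \ref{smoothing} and Lemma \ref{preserved}.
\end{proof}

\begin{cor}[Smooth Not-L\"uroth Theorem]\label{dichotomy}
Let $k$ be algebraically closed of any characteristic $p>0$. A smooth model of $\Proj^2_k$ is either isomorphic to $\Proj^2_k$ or has ample canonical divisor. Infinitely many values of $K^2$ occur in the second case.
\end{cor}

\begin{proof}
A smooth model $Y$ has Picard number one and $c_2=3$. If $-K_Y$ is ample, then $Y$ is a del Pezzo surface of Picard number one, so it is the plane. If $K_Y$ is numerically trivial, then Noether's formula gives $12\chi(\cO_Y)=3$, which is impossible. So otherwise $K_Y$ is ample. The last claim is Theorem \ref{plane}.
\end{proof}

\begin{remark}
The degree $p^2$ in Theorem \ref{main} cannot be lowered to $p$. A smooth model of degree $p$ is the quotient by a line subbundle of the tangent bundle \cite{RS76}. The plane has no such subbundle, because $c_2(T_{\Proj^2}(t))=t^2+3t+3$ has no integer root.
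\end{remark}

\subsection{Kodaira Vanishing and Vector Fields}

In this subsection, $k$ is algebraically closed. We keep the notation of the proof of Theorem \ref{smoothing}. Since $Y$ is a Frobenius twist of $Y'$, we may work on $Y'$.

\begin{prop}[Vector Fields]\label{vector fields}
For any admissible triple, we have
\[
\dim H^0(Y,T_Y)\ge\dim H^0(X,\lfloor L/p\rfloor).
\]
\end{prop}

\begin{proof}
Let $\partial_z$ be the derivation of $K(z)$ over $K$ with $\partial_z z=1$. It commutes with $\partial$, as one checks on $f,g,z$. Let $a\in H^0(X,\lfloor L/p\rfloor)$. Then $a^p\partial_z=a^p\ell\,\partial/\partial w$ is a regular vector field on $T$. It commutes with $\partial$, so it preserves $\cO_S$. It kills $w^p-F$, so it restricts to a vector field on $Y'$. This vector field sends $z-g$ to $a^p$. Thus we have an injective $p$-linear map $H^0(X,\lfloor L/p\rfloor)\to H^0(Y',T_{Y'})$.
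\end{proof}

\begin{prop}[Failure of Kodaira Vanishing]\label{kodaira}
Let $(f,g,L)$ be admissible. Assume that $K_X+pL$ is ample and that all coefficients of $D$ are divisible by $p$. Then there is an ample divisor $A$ on $Y$ with $H^1(Y,\cO_Y(-A))\ne0$.
\end{prop}

\begin{proof}
\textbf{Step 1: The divisor $A$.}
Let $C$ be a prime divisor on $X$, with coefficient $n$ in $D-L$. We claim that some element of $K^p(f)$ has order $n$ along $C$. This is clear if $p\mid n$. Otherwise, the coefficient of $C$ in $L$ is prime to $p$. Then $F$ vanishes along $C$ by (A1), and it vanishes to order exactly one by (A2). So $\ord_C(f)\equiv1\pmod p$, and the claim follows.

The field $K^p(f)$ lies in $k(Y')$. So at every point of codimension one of $Z$, the divisor $\pi^*(D-L)$ has an equation in $k(Y')$. Hence there is a divisor $A$ on $Y'$ with $q^*A=\pi^*(D-L)$ on $Z$. It is Cartier because $Y'$ is smooth. It is ample because $D-L\sim K_X+pL$.

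\textbf{Step 2: Local slices.}
The derivation $\partial$ acts on $k(Z)$, with kernel $k(Y')$. Let $Q\in Z$ be a closed point, and let $\tau\in k(Y')$ be a local equation of $A$ at $q(Q)$. The function $\lambda$ is a local equation of $D-L$, and $Z$ is normal. So $\tau/\lambda$ is a unit of $\cO_{Z,Q}$.

Therefore $\epsilon=\tau\partial$ is a unit multiple of $\delta$. In particular, it is a derivation of $\cO_{Z,Q}$, and there is $a\in\m_{Z,Q}$ such that $\epsilon(a)$ is a unit. Also $\epsilon^p=\tau^p\partial^p=0$. By the Leibniz rule,
\[
u:=\epsilon^{p-1}(a^{p-1})\equiv(p-1)!\,\epsilon(a)^{p-1}\pmod{a}.
\]
So $u$ is a unit, and $\epsilon(u)=0$. Hence $\zeta=u^{-1}\epsilon^{p-2}(a^{p-1})\in\cO_{Z,Q}$ satisfies $\epsilon(\zeta)=1$. That is, $\partial\zeta=\tau^{-1}$.

\textbf{Step 3: A nonsplit extension.}
Let $\cE\subset q_*\cO_Z$ be the $\cO_{Y'}$-submodule killed by $\partial^2$. If $c$ is a local section of $\cE$, then $\tau\,\partial c$ lies in $\cO_Z\cap k(Y')=\cO_{Y'}$. Together with Step 2, this gives an exact sequence
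\[
0\to\cO_{Y'}\to\cE\xrightarrow{\ \partial\ }\cO_{Y'}(A)\to0.
\]
A splitting would give a nonzero map $\cO_{Y'}(A)\to q_*\cO_Z$, that is, a nonzero section of $\cO_Z(-q^*A)$. This is impossible, because $q^*A$ is ample. So the class of the extension in $H^1(Y',\cO_{Y'}(-A))$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pathologies}]
We use the triples of Theorem \ref{existence}. For $m\gg0$, the divisor $K_X+pL$ is ample. So (1) is Proposition \ref{kodaira}. We have $\lfloor L/p\rfloor=mH+\lfloor-K_X/p\rfloor$, so (2) follows from Proposition \ref{vector fields}.

For (3), note that $c_2(Y)=c_2(X)$ is fixed, while $K_Y^2$ tends to infinity. The generic fibre of a lifting to characteristic zero would have ample canonical divisor and the same Chern numbers. This contradicts the inequality $K^2\le3c_2$ of Miyaoka and Yau \cite{Yau77}. A smooth projective surface that lifts to $W_2(k)$ satisfies $H^1(\cO(-A))=0$ for every ample $A$ \cite[Corollaire 2.8]{DI87}. So (1) excludes such a lifting.
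\end{proof}

Propositions \ref{vector fields} and \ref{kodaira} apply to every surface in Theorem \ref{plane}. So, for every $p$, Kodaira vanishing fails on a simply connected surface of Picard number one with nonzero vector fields.

\subsection{Geography}

The ratios $K^2/c_2$ of simply connected minimal surfaces of general type are dense in $[2,\infty)$ in every positive characteristic \cite{CU15}. Our construction keeps $c_2$ fixed.

\begin{cor}
Let $k$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}
\item For every integer $c$, there are smooth projective surfaces over $k$ with ample canonical divisor, $c_2=c$, and arbitrarily large $K^2$. If $c\ge3$, they can be chosen simply connected and unirational.
\item The zeta function of any smooth, projective, geometrically connected surface over a finite field is shared by surfaces over that field with ample canonical divisor and arbitrarily large $K^2$.
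\end{enumerate}
\end{cor}

\begin{proof}
Every integer is the $c_2$ of a blow-up of a ruled surface. Every integer $c\ge3$ is the $c_2$ of a blow-up of the plane. Now apply Theorem \ref{main} and Lemma \ref{preserved}.
\end{proof}

Products of our surfaces give smooth models with ample canonical divisor for all products of surfaces. We prove nothing further in higher dimensions. Our argument uses dimension two in \eqref{delta}, where $df$ determines a vector field with the same zeros.

\begin{question}
Does every smooth projective variety of dimension $n\ge3$ have a smooth model of general type? For $p$ odd and $n\geq3$, does $\Proj^n$ have any smooth model other than $\Proj^n$?
\end{question}

\begin{question}
Which integers occur as $K_Y^2$ for smooth models $Y$ of $\Proj^2$?
\end{question}

\end{document}
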